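\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\IP}{\mathbb P}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\TT}{\mathcal T}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\HH}{\mathcal H}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\hgt}{ht}

\theoremstyle{plain}
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The arrow of time for a single particle\\ in a viscous fluid flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
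\maketitle

\begin{abstract}
We consider one particle carried by the 2D Navier--Stokes flow driven by a spatially homogeneous, white-in-time force acting on finitely many Fourier modes. Under the Hairer--Mattingly condition on the modes, we prove that, for every viscosity and every choice of the amplitudes, the law of the stationary trajectory of the particle differs from its time reversal on any time interval. When the position is recorded with a sufficiently small time step, the forward and backward laws separate exponentially fast, and the entropy production rate is strictly positive. The conclusion fails if all the forced wave vectors have the same length. The proof combines an extension of the reversal symmetry from the particle to infinitely many unobserved functionals of the flow with a rigidity theorem for the Euler nonlinearity.
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

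\section{Introduction}

A stationary random process has an arrow of time if its law changes when time is run backwards. The theory of entropic fluctuations (see~\cite{GC95,LS99}) quantifies this asymmetry. Let $\lambda_n$ be the law of $n+1$ consecutive observations, and let $\hat\lambda_n$ be the law of the same observations listed in the opposite order. The \emph{entropy production} is
\begin{equation}\label{sigma}
\sigma_n=\log\frac{\dd\lambda_n}{\dd\hat\lambda_n},
\end{equation}
and the second law of thermodynamics takes the form of linear growth of~$\sigma_n$. Fluctuation relations describe the deviations from this growth. They are empty if $\lambda_n=\hat\lambda_n$.

Jak\v si\'c, Nersesyan, Pillet, and Shirikyan~\cite{JNPS21} proposed to build this theory for a randomly forced viscous fluid by observing one particle immersed in it. They divided the task into six steps, (a)--(f). For a bounded random force, they proved the large deviation principle for empirical measures and showed that $\sigma_n$ is well defined and grows at most linearly. Step~(e), the strict positivity of the entropy production rate, is the one that produces the arrow of time, and it was left open.

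Dissipation in the fluid does not by itself make the particle irreversible. Irreversibility can be lost under partial observation: every stationary scalar Gaussian process is reversible, whatever dynamics lies behind it. There are also forced viscous flows in which the particle is exactly reversible (Remark~\ref{r-shell}). Finally, no formula is available for the stationary measure, and no expansion of it is known at large Reynolds numbers.

This paper settles question~(e) for a standard model of 2D turbulence, the Navier--Stokes system on the torus with a homogeneous white-in-time force on finitely many modes. Here is an informal statement; the precise one is in Section~\ref{ss-form}.

\begin{mtheorem}
Suppose that the forced wave vectors generate $\Z^2$ and do not all have the same length. Then the following holds for every viscosity, all amplitudes of the forced modes, and every stationary trajectory $y_t$ of a fluid particle.

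\smallskip
{\sc Irreversibility}. The processes $y_t$ and $y_{-t}$ have different laws on any interval $[-T,T]$.

\smallskip
{\sc Arrow of time}. If the position is recorded with a sufficiently small time step, then the direction of time can be recovered from $n$ observations with a probability of error that is exponentially small in~$n$.

\smallskip
{\sc Entropy production}. For these observations, $\liminf_{n\to\infty} n^{-1}\sigma_n\ge c>0$ with probability~$1$.
\end{mtheorem}

The hypothesis on the wave vectors is the one under which Hairer and Mattingly~\cite{HM06} proved uniqueness of the stationary measure. There is no smallness or genericity assumption.

Let us compare this with earlier work. Positivity of the entropy production is known for anharmonic chains~\cite{EPR99} and for some dissipative PDEs with a rough noise~\cite{JNPS15}; see also~\cite{DZZ26,LZZ26} for diffusions in Hilbert spaces. In these papers the whole state is observed. For a \emph{pair} of fluid particles, time asymmetry is tied to the energy flux by the Ott--Mann--Gaw\c edzki relation, a rigorous version of which is due to Drivas~\cite{Dri19}. For \emph{one} particle, Falkovich et al.~\cite{FXP12} pointed out that the usual structure functions are blind to time reversal. An asymmetry was then found in experiments and simulations, in the statistics of the kinetic energy of the particle~\cite{XPF14}; see the survey~\cite{XPB16}, and~\cite{GFF15} for the Burgers equation. The rigorous results on one particle in a white-forced Navier--Stokes flow concern limit theorems, chaos, and mixing~\cite{KPS13,BBP22,CR26}. We know of no earlier proof that its motion is irreversible.

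Three ingredients of our argument are borrowed. The flow seen from the particle was studied in~\cite{KPS13}. The generation of Fourier modes by Lie brackets is taken from~\cite{EM01,HM06,MP06,AS06}. The idea that a symmetry of the external behaviour of an observable system should come from a transformation of its state space belongs to realisation theory; see~\cite{HK77,vdS84}. To our knowledge, Propositions~\ref{p-extend} and~\ref{p-large} and Theorem~\ref{t-rigid} are new.

The result has the following limits. The force is white in time, so the bounded noise of~\cite{JNPS21} is not covered. The admissible time step and the constant $c$ come from a compactness argument, and large time steps are not treated. We prove no upper bound for the entropy production.

Section~\ref{s-main} contains the statements and an outline of their proofs. In Section~\ref{s-obs}, we construct the functionals of the flow that inherit the reversibility of the particle. Section~\ref{s-rigid} proves the rigidity theorem, and Section~\ref{s-appl} derives the main results. Auxiliary facts on the stochastic equation are collected in the Appendix.

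\subsubsection*{Notation}
We set $\T^2=\R^2/2\pi\Z^2$, $\Z^2_*=\Z^2\setminus\{0\}$, $e_m=e^{i\langle m,x\rangle}$, $m^\bot=(-m_2,m_1)$, and $l\wedge m=l_1m_2-l_2m_1$.

\smallskip\noindent
$H^s$ is the space of real functions $\xi=\sum_{m\in\Z_*^2}\xi_me_m$ with $\|\xi\|_s^2=\sum|m|^{2s}|\xi_m|^2<\infty$. We write $H=H^0$, $\|\cdot\|=\|\cdot\|_0$, and $\HH=\cap_sH^s$.

\smallskip\noindent
$\TT\subset\HH$ is the space of trigonometric polynomials. Real spaces and multilinear maps are complexified without comment when we work with the functions~$e_m$.

\smallskip\noindent
A \emph{polynomial} on $\HH$ is a finite sum of terms $M(\xi,\dots,\xi)$, where $M$ is a continuous real multilinear form. \emph{Polynomial vector fields} are defined in the same way, with $\HH$-valued~$M$. Dividing by a non-zero polynomial, we obtain \emph{rational} functions and vector fields. A vector field acts on functions by $YG=DG\cdot Y$, and $[Y,Z]=DZ\cdot Y-DY\cdot Z$. The derivative in a constant direction $\zeta$ is denoted by~$\p_\zeta$.

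\smallskip\noindent
For a family of random variables, $O(\delta^a)$ means a bound $C\delta^a$ in every space $L^p(\Omega)$, $p<\infty$. For $\HH$-valued variables, this is required for every norm~$\|\cdot\|_s$.

\section{Main results}\label{s-main}

\subsection{Formulations}\label{ss-form}

\subsubsection*{Setting of the problem and preliminaries}
We write the Navier--Stokes system on $\T^2$ in terms of the vorticity and couple it to the equation of a particle:
\begin{equation}\label{NS}
\dd\omega+\bigl(\langle K\omega,\nabla\rangle\omega-\nu\Delta\omega\bigr)\dd t=\dd W,\qquad \dot y=(K\omega_t)(y).
\end{equation}
Here $\nu>0$, and $K\omega$ is the velocity field, given by $Ke_m=-im^\bot|m|^{-2}e_m$. We impose two hypotheses on the force.

\begin{itemize}
\item[\bf(N)] {\sl The noise has the form $W_t=\sum_{k\in\ZZ}\sqrt{q_k}\,\beta_k(t)e_k$. The set $\ZZ=-\ZZ\subset\Z^2_*$ is finite and generates the group $\Z^2$, the numbers $q_k=q_{-k}$ are positive, and $\beta_k$ are complex Brownian motions with $\beta_{-k}=\bar\beta_k$ and $\E\,\beta_k(t)\beta_l(t)=t\,\delta_{k,-l}$.}
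\item[\bf(H)] {\sl The set $\ZZ$ contains two vectors of different lengths.}
\end{itemize}

System~\eqref{NS} defines a Feller process in $H\times\T^2$; see Section~\ref{ss-apriori}. By a \emph{stationary solution} we mean the process $(\omega_t,y_t)_{t\in\R}$ associated with a stationary measure. Since the flow preserves area, such a measure is obtained by taking the product of a stationary measure for $\omega$ and the normalised Lebesgue measure on~$\T^2$. We shall not use uniqueness.

\subsubsection*{Irreversibility of the trajectory}

\begin{theorem}\label{t-irrev}
Let {\rm(N)} and {\rm(H)} hold. Then, for any $\nu>0$, any stationary solution, and any $T>0$, the laws of $(y_t)_{|t|\le T}$ and $(y_{-t})_{|t|\le T}$ are different.
\end{theorem}

\begin{remark}\label{r-shell}
Hypothesis (H) is necessary. If $|k|=R$ for all $k\in\ZZ$, the nonlinear term vanishes on the span of the forced modes. The stationary Ornstein--Uhlenbeck process $\dd\omega=-\nu R^2\omega\,\dd t+\dd W$ therefore solves the first equation in~\eqref{NS}, and $(-\omega_{-t})$ has the same law as $(\omega_t)$. Take $y_0$ uniform and independent of~$\omega$. Since $y_{-t}$ is the trajectory of the field $-K\omega_{-t}$ issued from~$y_0$, it has the same law as~$y_t$. Thus, under~(N), a reversible stationary trajectory exists if and only if (H) fails.
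\end{remark}

\subsubsection*{Strict positivity of the entropy production}
Given a step $h>0$, let $\lambda_n$ and $\hat\lambda_n$ be the laws of $(y_0,y_h,\dots,y_{nh})$ and $(y_{nh},\dots,y_h,y_0)$. We define $\sigma_n$ by~\eqref{sigma}, with the value $+\infty$ on the part of $\lambda_n$ that is singular with respect to~$\hat\lambda_n$. When $\lambda_n$ has a positive density, this is the definition of~\cite{JNPS21}. The mean value of $\sigma_n$ is the relative entropy $\Ent(\lambda_n\,|\,\hat\lambda_n)$.

\begin{theorem}\label{t-ep}
Let {\rm(N)} and {\rm(H)} hold, and let $\nu>0$. There is $h_0>0$ such that, for any $h\in(0,h_0]$, one can find numbers $c,C>0$ and Borel sets $A_n\subset(\T^2)^{n+1}$ with the following properties for every stationary solution.
\begin{description}
\item[\sc Exponential separation.] For all $n\ge1$,
\begin{equation}\label{separation}
\lambda_n(A_n^c)+\hat\lambda_n(A_n)\le Ce^{-cn}.
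\end{equation}
\item[\sc Strict positivity.] We have $\liminf_{n\to\infty}n^{-1}\Ent(\lambda_n\,|\,\hat\lambda_n)\ge c$ and, almost surely,
$$
\liminf_{n\to\infty}n^{-1}\sigma_n(y_0,y_h,\dots,y_{nh})\ge c.
$$
\end{description}
\end{theorem}

Relative entropy does not increase under projections, so it also grows at least linearly for the continuous-time trajectory.

\subsection{Schemes of the proofs}

\subsubsection*{Theorem~\ref{t-irrev}}
Let $\xi_t$ be the vorticity in the frame of the particle. The velocity of the particle is a linear functional $v(\xi_t)$. Suppose that the trajectory is reversible, so that $v(\xi_t)$ and $-v(\xi_{-t})$ have the same law.

We first enlarge the family of functionals with this symmetry. Given two of them, $f$ and $g$, consider the oriented area of the triangle formed by three consecutive values of $(f(\xi_t),g(\xi_t))$. Inside any correlation function, the rescaled area converges to a third linear functional $\{f,g\}$, which inherits the symmetry. Iteration gives a space $\OO$ of functionals whose symbols are rational functions of the wave vector. The positions of their poles show that $\OO$ is infinite-dimensional.

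As the noise is finite-dimensional, many elements of $\OO$ are differentiable in time. We use their derivatives as coordinates on the phase space, and obtain a random linear map $\Theta$ of $\TT$ that plays the role of the differential of the time reversal. It respects the nonlinear term up to lower-order modes, and the rigidity theorem then forces $\Theta=-\mathrm{Id}$. The change of sign reverses the Euler dynamics but not the viscous term. The mismatch would have to be absorbed by a transport operator, which is impossible because the Laplacian is of higher order.

\subsubsection*{Theorem~\ref{t-ep}}
By Theorem~\ref{t-irrev} and convexity, there is a function of the trajectory that is odd under time reversal and has a positive mean for all stationary solutions. A Lyapunov function shows that its time averages are positive outside an event of exponentially small probability.

\section{Observable functionals}\label{s-obs}

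Hypotheses (N) and (H) are in force from now on.

\subsection{The flow in the frame of the particle}
Set $\xi_t=\omega_t(\cdot+y_t)$ and $v(\xi)=(v^1(\xi),v^2(\xi))=(K\xi)(0)$. By L\'evy's theorem, multiplying $\dd\beta_k$ by the adapted phases $e^{i\langle k,y_t\rangle}$ does not change the law of the noise. Keeping the notation $W$ for the new noise, we get
\begin{equation}\label{xi}
\dd\xi=b(\xi)\,\dd t+\dd W,\qquad \dot y=v(\xi),\qquad b(\xi)=\nu\Delta\xi+\tfrac12B(\xi,\xi),
\end{equation}
where
$$
B(\zeta,\xi)=-\langle K\zeta-v(\zeta),\nabla\rangle\xi-\langle K\xi-v(\xi),\nabla\rangle\zeta.
$$
We write $B_\zeta=B(\zeta,\cdot)$. In the Fourier basis,
\begin{equation}\label{B}
\begin{gathered}
B(e_l,e_m)=c(l,m)\,e_{l+m}+(l\wedge m)\bigl(|l|^{-2}e_m-|m|^{-2}e_l\bigr),\\
c(l,m)=(l\wedge m)\bigl(|m|^{-2}-|l|^{-2}\bigr).
\end{gathered}
\end{equation}
Thus $c(l,m)\ne0$ exactly when $l$ and $m$ are not collinear and have different lengths. Define
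$$
\ZZ_1=\ZZ,\qquad \ZZ_{j+1}=\ZZ_j\cup\{l+m:\ l\in\ZZ,\ m\in\ZZ_j,\ c(l,m)\ne0\},
$$
and let $\TT_j\subset\TT$ be the space of trigonometric polynomials with spectrum in~$\ZZ_j$. By~\eqref{B}, $\TT_{j+1}$ is spanned by $\TT_j$ and $B(\TT_1,\TT_j)$. Proposition~4.4 of~\cite{HM06} states that, under our hypotheses,
\begin{equation}\label{HM}
\cup_j\ZZ_j=\Z^2_*,\quad\mbox{that is,}\quad \cup_j\TT_j=\TT.
\end{equation}

\subsection{Formulation of the results}
A linear functional $f$ is identified with its symbol $f(m)=f(e_m)$. Let $\RR$ be the space of complex functionals whose symbol coincides, outside a finite set, with a rational function $P(m)/D(m)$, where $D$ is a product of polynomials $|m+\alpha|^2$, $\alpha\in\Z^2$, and $\deg P<\deg D$. Such a symbol is bounded by $C|m|^{-1}$, so $f$ is continuous on~$H^1$. The space $\RR$ contains $v^1$ and~$v^2$. By~\eqref{B},
\begin{equation}\label{fB}
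(f\circ B_{e_l})(m)=c(l,m)f(l+m)+(l\wedge m)\bigl(|l|^{-2}f(m)-|m|^{-2}f(l)\bigr).
\end{equation}
Since $f(l+m)-f(m)$ has degree at most $-2$, it follows that $f\circ B_\zeta\in\RR$ for $f\in\RR$ and $\zeta\in\TT$. For $f,g\in\RR$, we set
$$
Qf=\E\bigl(f(W_1)W_1\bigr)=\sum_{l\in\ZZ}q_lf(-l)e_l,\qquad \{f,g\}=g\circ B_{Qf}-f\circ B_{Qg}.
$$
Let $\OO\subset\RR$ be the smallest real vector space that contains $v^1,v^2$ and is closed under the bracket $\{\cdot,\cdot\}$. It consists of real functionals and has a countable basis.

\begin{proposition}\label{p-extend}
Let $\xi$ correspond to a stationary solution, let $\hat\xi_t=-\xi_{-t}$, and let $I=(-T,T)$. If $(v(\xi_t))_{t\in I}$ and $(v(\hat\xi_t))_{t\in I}$ have the same law, then so do $(f(\xi_t))_{f\in\OO,\,t\in I}$ and $(f(\hat\xi_t))_{f\in\OO,\,t\in I}$.
\end{proposition}

\begin{proposition}\label{p-large}
{\rm(i)} Any subspace of finite codimension in $\OO$ contains a functional whose rational function $P/D$ is not zero.

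{\rm(ii)} Let $j\ge1$, and let $\zeta_1,\dots,\zeta_N$ be a basis of~$\TT_j$. There are $f_1,\dots,f_N\in\OO$ vanishing on $\TT_j$ and on $B(\TT_j,\TT_j)$ such that the polynomial $\det\bigl(f_i(B(\zeta_k,\xi))\bigr)_{i,k}$ is not identically zero.
\end{proposition}

\subsection{Proof of Proposition~\ref{p-extend}}

{\it Step 1: The area formula.} Let $f,g\in\RR$ be real, and put
$$
\mathsf a(\zeta,\zeta')=f(\zeta)g(\zeta')-g(\zeta)f(\zeta'),\qquad A_\delta(\xi,t)=\mathsf a(\xi_t-\xi_{t-\delta},\,\xi_{t+\delta}-\xi_t).
$$
Consider a product
\begin{equation}\label{Phi}
\Phi(\xi)=f_1(\xi_{t_1})\cdots f_r(\xi_{t_r}),\qquad f_i\in\RR.
\end{equation}
We claim that, if $t_i\ne t$ for all $i$, then
\begin{equation}\label{area}
\lim_{\delta\to0}\delta^{-2}\,\E\bigl(\Phi(\xi)A_\delta(\xi,t)\bigr)=\E\bigl(\Phi(\xi)\,\{f,g\}(\xi_t)\bigr).
\end{equation}

Let $s=t-\delta$, $b_*=b(\xi_s)$, and $L=Db(\xi_s)=\nu\Delta+B(\xi_s,\cdot)$. Denote by $w_1,w_2$ the increments of $W$ over $[s,t]$ and $[t,t+\delta]$, and set
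$$
I_1=\int_s^t(W_r-W_s)\,\dd r,\qquad I_2=\int_t^{t+\delta}(W_r-W_t)\,\dd r.
$$
The moment bounds~\eqref{moments} give $b(\xi_r)=b_*+L(W_r-W_s)+O(\delta)$ for $s\le r\le t+\delta$. Hence
\begin{equation}\label{incr}
\begin{aligned}
\xi_t-\xi_{s}&=w_1+\delta b_*+LI_1+O(\delta^2),\\
\xi_{t+\delta}-\xi_t&=w_2+\delta b_*+L(\delta w_1+I_2)+O(\delta^2).
\end{aligned}
\end{equation}
It follows that $A_\delta=A^0+A^1+O(\delta^{5/2})$, where
\begin{align*}
A^0&=\mathsf a(w_1+\delta b_*,\,w_2+\delta b_*)=O(\delta),\\
A^1&=\mathsf a\bigl(w_1,L(\delta w_1+I_2)\bigr)+\mathsf a(LI_1,w_2)=O(\delta^2).
\end{align*}
Take $\delta$ so small that no $t_i$ lies in $[s,t+\delta]$.

To treat $A^0$, interchange the pieces of the noise on the two intervals, keeping the solution before time $s$ and the increments of $W$ after time $t+\delta$. This operation preserves the joint law of the solution and the noise, and it changes the sign of~$A^0$. If $\xi^\sharp$ is the new solution, we obtain
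$$
\E\bigl(\Phi(\xi)A^0\bigr)=\tfrac12\,\E\bigl((\Phi(\xi)-\Phi(\xi^\sharp))A^0\bigr).
$$
By~\eqref{incr}, $\xi^\sharp_{t+\delta}-\xi_{t+\delta}=O(\delta^{3/2})$. The stability estimate~\eqref{holder} now gives $\Phi(\xi)-\Phi(\xi^\sharp)=O(\delta^{9/8})$. The contribution of $A^0$ is thus $O(\delta^{17/8})$, which is negligible.

To treat $A^1$, replace the noise on $[s,t+\delta]$ by an independent copy. For the resulting solution $\xi^\flat$, estimate~\eqref{holder} gives $\Phi(\xi)-\Phi(\xi^\flat)=O(\delta^{3/8})$. The pair $(\xi_s,\Phi(\xi^\flat))$ is independent of $(w_1,I_1,w_2,I_2)$. Averaging $A^1$ over the latter variables, we get
$$
\delta^2\bigl(g(LQf)-f(LQg)\bigr)=\delta^2\{f,g\}(\xi_s),
$$
because $g(\Delta Qf)=-\sum_lq_l|l|^2f(-l)g(l)$ is symmetric in $f$ and~$g$. Therefore
$$
\E\bigl(\Phi(\xi)A^1\bigr)=\delta^2\,\E\bigl(\Phi(\xi^\flat)\{f,g\}(\xi_s)\bigr)+o(\delta^2),
$$
and~\eqref{area} follows.

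\smallskip
{\it Step 2: Equality of moments.} We have $A_\delta(\hat\xi,t)=-A_\delta(\xi,-t)$ and $\{f,g\}(\hat\xi_t)=-\{f,g\}(\xi_{-t})$. Hence~\eqref{area} holds with $\hat\xi$ in place of~$\xi$.

Let $\OO'\subset\OO$ be a subspace such that
\begin{equation}\label{eqmom}
\E\,\Phi(\xi)=\E\,\Phi(\hat\xi)
\end{equation}
for all products~\eqref{Phi} with $f_i\in\OO'$ and $t_i\in I$. Let $f,g\in\OO'$. We show by induction on $n$ that~\eqref{eqmom} remains true when $n$ of the factors are equal to $\{f,g\}$ and the others belong to~$\OO'$. By continuity, we may assume that the times are distinct. Using~\eqref{area}, replace one factor $\{f,g\}$ on each side by $\delta^{-2}A_\delta$. This expression involves only $f$ and $g$, so the induction hypothesis applies, and we let $\delta\to0$.

Thus~\eqref{eqmom} extends to the span of $\OO'$ and $\{f,g\}$. Starting from the span of $v^1,v^2$, we obtain it for all of~$\OO$.

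\smallskip
{\it Step 3: The moments determine the law.} For $f\in\RR$ and $R\ge2$, splitting the Fourier series at $|m|=R$ gives
$$
|f(\xi)|\le C\|\xi\|\sqrt{\log R}+CR^{-1}\|\xi\|_1.
$$
With $R=2+\|\xi\|_1$, we get $|f(\xi)|\le C\bigl(\|\xi\|^2+\log(2+\|\xi\|_1)\bigr)$. By~\eqref{moments}, the variable $|f(\xi_t)|$ has a finite exponential moment. The finite-dimensional distributions in question are therefore determined by their moments. \qed

\subsection{Proof of Proposition~\ref{p-large}}

{\it Step 1: Heights.} Regard $z=m_1+im_2$ and $\bar z=m_1-im_2$ as independent coordinates on $\mathbb C^2$, so that $|m|^2=z\bar z$. For $\alpha\in\Z^2$, let $\Lambda_\alpha$ be the complex line $z+\alpha_1+i\alpha_2=0$. Fix $\vartheta\in\R^2$ with rationally independent components. For $f\in\RR$ and a non-zero complex trigonometric polynomial $\zeta$ of zero mean, define
\begin{align*}
\hgt f&=\max\{\langle\vartheta,\alpha\rangle:\ P/D\mbox{ has a pole along }\Lambda_\alpha\},\\
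\hgt\zeta&=\max\{\langle\vartheta,l\rangle:\ \zeta_l\ne0\},
\end{align*}
with $\max\varnothing=-\infty$. If $\zeta$ is real, then $\hgt\zeta>0$. In a sum of functionals of distinct heights, the highest pole cannot cancel. We claim that
\begin{equation}\label{height}
\hgt(f\circ B_\zeta)=\hgt f+\hgt\zeta\quad\mbox{if $\hgt f\ge0$ and $\hgt\zeta>0$}.
\end{equation}
Indeed, by~\eqref{fB}, $f\circ B_{e_l}$ can have a pole along $\Lambda_\beta$ only if $\beta$ equals $0$, $\alpha$, or $\alpha+l$, where $f$ has a pole along~$\Lambda_\alpha$. Let $\alpha^*$ and $l^*$ realise $\hgt f$ and $\hgt\zeta$. The highest candidate is $\beta=\alpha^*+l^*\ne0$, and only the term $\zeta_{l^*}c(l^*,m)f(l^*+m)$ contributes to it. On $\Lambda_\beta$, the coordinate $z$ is a non-zero constant, and $l^*\wedge m$ and $|m|^2$ are non-constant affine functions of~$\bar z$. Hence $c(l^*,\cdot)$ has neither a pole nor a zero along $\Lambda_\beta$, which proves~\eqref{height}.

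\smallskip
{\it Step 2: Proof of {\rm(i)}.} The functionals $g=v^1+iv^2$ and $g_0=v^1-iv^2$ have the symbols $1/\bar z$ and $-1/z$. The spectrum of $Qg$ is all of $\ZZ$, so $\hgt(Qg)>0$. By~\eqref{fB}, $\hgt(g\circ B_\zeta)\le0$ for any~$\zeta$. Define
$$
g_{k+1}=\{g,g_k\}=g_k\circ B_{Qg}-g\circ B_{Qg_k}.
$$
Since $\hgt g_0=0$, relation~\eqref{height} gives $\hgt g_k=k\hgt(Qg)$. The real and imaginary parts of the functional $g_k$ belong to $\OO$, and one of them has height at least $\hgt g_k$. Thus $\OO$ contains a sequence whose heights increase strictly to infinity. Given a subspace of codimension $r$, some non-trivial combination of any $r+1$ terms of this sequence lies in it. So the subspace contains elements of arbitrarily large height, and (i) follows.

\smallskip
{\it Step 3: Proof of {\rm(ii)}.} By Step~2, we can choose $f_1,\dots,f_N\in\OO$ that vanish on $\TT_j$ and $B(\TT_j,\TT_j)$ and satisfy
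$$
\hgt f_1\ge0,\qquad \hgt f_{i+1}>\hgt f_i+\max_{l\in\ZZ_j}\langle\vartheta,l\rangle.
$$
If $\eta_1,\dots,\eta_N\in\TT_j$ are real and not all zero, then by~\eqref{height} the non-zero terms of $\sum_if_i\circ B_{\eta_i}$ have distinct finite heights. Hence the sum is not zero. The $N^2$ real functionals $f_i\circ B_{\zeta_k}$ are therefore linearly independent, and the matrix in~(ii) takes every value. \qed

\section{Rigidity of the nonlinearity}\label{s-rigid}

The next result says that the nonlinear term has no approximate symmetry that fixes the velocity at the origin.

\begin{theorem}\label{t-rigid}
Let $\Psi:\TT\to\TT$ be a linear map such that $v\circ\Psi=v$ and, for every $j\ge1$,
\begin{equation}\label{auto}
\Psi\TT_j=\TT_j,\qquad \Psi B(\zeta,\zeta')-B(\Psi\zeta,\Psi\zeta')\in\TT_j\quad\mbox{for }\zeta,\zeta'\in\TT_j.
\end{equation}
Then $\Psi$ is the identity.
\end{theorem}

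\begin{proof}
{\it Step 1: The level function.} Let $\ell(m)=\min\{j:m\in\ZZ_j\}$, which is finite on $\Z^2_*$ by~\eqref{HM}. Call a set \emph{thin} if it is contained in finitely many straight lines. We need two facts.
\begin{itemize}
\item[(a)] For any $\alpha\in\Z^2$, we have $\ell(2m+\alpha)>\ell(m)$ outside a thin set.
\item[(b)] For any $p\in\Z^2_*$, any $J\ge1$, and any thin set $\mathcal L$, there is $m\notin\mathcal L$ with $\ell(m+p)>\ell(m)\ge J$ and $c(m,p)\ne0$.
\end{itemize}
Let $\Pi$ be the convex hull of $\ZZ$, and let $|\cdot|_\Pi$ be the norm with unit ball~$\Pi$. Clearly, $\ell(m)\ge|m|_\Pi$. If $m$ is not collinear with a vertex of $\Pi$, then $m=t_1l_1+t_2l_2$, where $l_1,l_2\in\ZZ$ are adjacent vertices, $t_1,t_2>0$, and $t_1+t_2=|m|_\Pi$. When $|m|$ is large, one of the coefficients, say $t_1$, exceeds~$1$. Then $m-l_1$ lies in the same open cone, $|m-l_1|_\Pi=|m|_\Pi-1$, and $c(l_1,m-l_1)\ne0$, so that $\ell(m)\le\ell(m-l_1)+1$. By induction, $\ell(m)\le|m|_\Pi+C$ for all such~$m$. This proves~(a).

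For (b), take a progression $m_0+kp$, $k\ge0$, that meets $\mathcal L\cup\R p$ in finitely many points. Along it $\ell$ tends to infinity, so it increases at infinitely many steps. Any sufficiently remote such step gives the required~$m$.

\smallskip
{\it Step 2: Approximate derivations.} For $l,m\in\ZZ_j$, formula~\eqref{B} gives
\begin{equation}\label{Bmod}
B(e_l,e_m)\equiv c(l,m)e_{l+m}\pmod{\TT_j}.
\end{equation}
Hence each of the operators $\mathsf D=\p/\p x_1$ and $\mathsf D=\p/\p x_2$ preserves the spaces $\TT_j$ and satisfies
\begin{equation}\label{deriv}
\mathsf DB(\zeta,\zeta')\equiv B(\mathsf D\zeta,\zeta')+B(\zeta,\mathsf D\zeta')\pmod{\TT_j}\quad\mbox{for }\zeta,\zeta'\in\TT_j.
\end{equation}
Since $\Psi^{-1}$ also satisfies~\eqref{auto}, the operators $\Psi(\p/\p x_i)\Psi^{-1}$ have the same two properties. Let us show that any operator $\mathsf D$ with these properties is diagonal in the Fourier basis.

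Fix $\alpha\ne0$. Let $d(m)$ be the coefficient of $e_{m+\alpha}$ in $\mathsf De_m$, with $d(-\alpha)=0$. Take $\zeta=e_m$, $\zeta'=e_{m'}$, and $j=\max(\ell(m),\ell(m'))$ in~\eqref{deriv}, and compare the coefficients of $e_{m+m'+\alpha}$ using~\eqref{Bmod}. Whenever $\ell(m+m'+\alpha)>j$, we obtain
\begin{equation}\label{funeq}
c(m,m')\,d(m+m')=c(m+\alpha,m')\,d(m)+c(m,m'+\alpha)\,d(m'),
\end{equation}
where terms containing the zero vector are omitted. For $m'=m$, this reads $c(m+\alpha,m)\,d(m)=0$. The first factor vanishes only on two straight lines. In view of~(a), $d=0$ outside a thin set~$\mathcal L$.

Now let $m'$ be arbitrary with $p=m'+\alpha\ne0$. Apply (b) with $J=\ell(m')$ and the thin set $\mathcal L\cup(\mathcal L-m')$. For the resulting $m$, relation~\eqref{funeq} holds and reduces to $c(m,p)\,d(m')=0$. Thus $d\equiv0$, and $\mathsf D$ is diagonal.

\smallskip
{\it Step 3: Conclusion.} By Step~2, each $\Psi^{-1}e_m$ is a common eigenfunction of $\p/\p x_1$ and $\p/\p x_2$. Hence $\Psi e_m=\chi(m)e_{\tau(m)}$, where $\chi(m)\ne0$ and $\tau$ is a permutation of~$\Z^2_*$. Since $v(e_m)=-im^\bot|m|^{-2}$, the relation $v\circ\Psi=v$ shows that $\chi(m)$ is real and $\tau(m)=\chi(m)m$.

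Given $m'$, use (b) to find $m$ with $\ell(m+m')>\ell(m)\ge\ell(m')$ and $c(m,m')\ne0$. By~\eqref{auto} and~\eqref{Bmod}, modulo $\TT_{\ell(m)}$,
$$
c(m,m')\,\chi(m+m')\,e_{\tau(m+m')}\equiv\chi(m)\chi(m')\,c\bigl(\tau(m),\tau(m')\bigr)\,e_{\tau(m)+\tau(m')}.
$$
The left-hand side does not belong to $\TT_{\ell(m)}$, so the two sides are equal. In particular, $\tau(m+m')=\tau(m)+\tau(m')$. As $m$ and $m'$ are linearly independent, $\chi$ takes the same value $\chi_0$ at $m$, $m'$, and $m+m'$. Since $c(\chi_0m,\chi_0m')=c(m,m')$, comparing the coefficients gives $\chi_0=\chi_0^2$. Thus $\chi(m')=1$ and $\tau(m')=m'$.
\end{proof}

\section{Application to the motion of the particle}\label{s-appl}

\subsection{Irreversibility of the trajectory}
We prove Theorem~\ref{t-irrev} by contradiction. Suppose that $(y_t)_{|t|\le T}$ and $(y_{-t})_{|t|\le T}$ have the same law. Differentiating in $t$, we see that the hypothesis of Proposition~\ref{p-extend} holds. Since $\OO$ has a countable basis, the gluing lemma for probability measures on Polish spaces provides two processes $\xi$ and $\xi'$ on one probability space, each with the law of the stationary process, such that almost surely
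\begin{equation}\label{coupling}
f(\xi_t)=-f(\xi'_{-t})\quad\mbox{for all $f\in\OO$, $t\in I=(-T,T)$}.
\end{equation}
We shall use stochastic calculus for $\xi$ and $\xi'$ separately, never for the pair.

\smallskip
{\it Step 1: Parities.} Say that a polynomial $G$ has \emph{parity} $\e\in\{1,-1\}$ (is \emph{even} or \emph{odd}) if, almost surely, $G(\xi_t)=\e\,G(\xi'_{-t})$ for all $t\in I$. The elements of $\OO$ are odd.

A rational function has parity $\e$ if it is a quotient of two polynomials whose parities have product~$\e$. By Lemma~\ref{l-zero}, its denominator is almost surely non-zero at $\xi_0$ and~$\xi_0'$, so that
\begin{equation}\label{par0}
G(\xi_0)=\e\,G(\xi_0')\quad\mbox{almost surely}.
\end{equation}
A rational vector field $Y$ has parity $\e$ if $YG$ has parity $\e\e'$ for every polynomial $G$ of parity~$\e'$. By the quotient rule, the same is then true for rational~$G$. Parities are preserved by sums of terms of equal parity, and they multiply under products and Lie brackets.

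Write $W_t=\sum_aB_a(t)\,a$, where $a$ runs over a basis of $\TT_1$ and $B_a$ are independent standard real Brownian motions. Put $\Gamma(G,G')=\sum_a\p_aG\,\p_aG'$. We have the following two rules.
\begin{itemize}
\item[(P1)] If polynomials $G$ and $G'$ have parities $\e$ and $\e'$, then $\Gamma(G,G')$ has parity~$\e\e'$.
\item[(P2)] Let $G_i,G_i'$ be finitely many polynomials with parities $\e_i,\e_i'$, where $\e_i\e_i'=\e$ for all~$i$. If $\sum_iG_i'\,\p_aG_i=0$ for every $a$, then $\sum_iG_i'\,(bG_i)$ has parity~$-\e$.
\end{itemize}
To prove them, take uniform partitions $\{t_k\}$ of an interval $[s,t]\subset I$. By It\^o's formula, as the mesh goes to zero, we have the convergence in probability
\begin{gather*}
\sum_k\bigl(G(\xi_{t_{k+1}})-G(\xi_{t_k})\bigr)\bigl(G'(\xi_{t_{k+1}})-G'(\xi_{t_k})\bigr)\to\int_s^t\Gamma(G,G')(\xi_r)\,\dd r,\\
\sum_{i,k}\frac{G_i'(\xi_{t_{k+1}})+G_i'(\xi_{t_k})}2\bigl(G_i(\xi_{t_{k+1}})-G_i(\xi_{t_k})\bigr)\to\int_s^t\sum_i\bigl(G_i'\,bG_i\bigr)(\xi_r)\,\dd r.
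\end{gather*}
In the second limit, the martingale part and the It\^o correction involve only $\sum_iG_i'\p_aG_i$ and its derivatives, and so they vanish. The same limits hold for $\xi'$ on $[-t,-s]$. The sums for $\xi$ and $\xi'$ coincide up to the factors $\e\e'$ and $-\e$, respectively. Hence so do the integrals, and differentiation in $t$ gives (P1) and~(P2).

In particular, if $f\in\OO$ vanishes on $\TT_1$, then by (P2) the quadratic polynomial $F=f\circ b$ is even. Its derivative is
\begin{equation}\label{DF}
\p_\zeta F(\xi)=\nu f(\Delta\zeta)+f\bigl(B(\zeta,\xi)\bigr).
\end{equation}

\smallskip
{\it Step 2: Frames.} For $j\ge1$, let $f_i^j$, $1\le i\le\dim\TT_j$, be the functionals of Proposition~\ref{p-large}(ii), and let $F_i^j=f_i^j\circ b$. These polynomials are even. For $\zeta\in\TT_j$, we have $\p_\zeta F_i^j(\xi)=f_i^j(B(\zeta,\xi))$, and this function does not change when $\xi$ is translated by an element of~$\TT_j$.

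Let $\mathcal V_j$ be the space of $\TT_j$-valued rational vector fields, regarded as a vector space over the field of rational functions. By Proposition~\ref{p-large}(ii), it has a unique basis $\{V_i^j\}$ such that $V_i^jF_k^j=\delta_{ik}$. The fields $V_i^j$ are invariant under translations by~$\TT_j$, and
\begin{equation}\label{expand}
Y=\sum_i(YF_i^j)\,V_i^j\quad\mbox{for }Y\in\mathcal V_j.
\end{equation}
We claim that all the fields $V_i^j$ are even.

It suffices to find some basis $\{Y_k\}$ of $\mathcal V_j$ whose elements have parities~$\e_k$. Indeed, we then have $V_i^j=\sum_ka_{ik}Y_k$, where $(a_{ik})$ is the inverse of the matrix $(Y_kF_i^j)$. The $k^{\rm th}$ row of the latter has parity $\e_k$, so by Cramer's rule $a_{ik}$ has parity~$\e_k$.

For $j=1$, take the fields $X_k=\sum_a(\p_aF_k^1)\,\p_a$. They form a basis of $\mathcal V_1$, and they are even by (P1), since $X_kG=\Gamma(F_k^1,G)$.

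Before passing to the induction step, we show that the drift is odd after a correction in the forced directions. Set
$$
b_0=b-\sum_i(bF_i^1)\,V_i^1,\qquad \mathsf d=\det\bigl(\Gamma(F_i^1,F_k^1)\bigr).
$$
Then $\mathsf d$ is a non-zero even polynomial, and the fields $\mathsf d\,V_i^1$ are combinations of the $X_k$ with even polynomial coefficients. If $G$ is a polynomial of parity $\e$, then so is $\mathsf d\,V_i^1G$. By~\eqref{expand},
$$
\mathsf d\,\p_aG-\sum_i(\mathsf d\,V_i^1G)\,\p_aF_i^1=0\quad\mbox{for every }a.
$$
Rule (P2) shows that $\mathsf d\,b_0G$ has parity $-\e$. Thus $b_0$ is odd.

Next, for $U\in\mathcal V_j$ and $V=V_i^j$, we have
\begin{equation}\label{bracket}
[U,[V,b_0]]-B(U,V)\in\mathcal V_j.
\end{equation}
Indeed, $\mathcal V_j$ is closed under brackets and contains $b_0-b$ and $DV\cdot b$. So, modulo~$\mathcal V_j$, the field $[V,b_0]$ equals $Db\cdot V$, and the double bracket equals
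$$
D(Db\cdot V)\cdot U=B(U,V)+Db\cdot(DV\cdot U).
$$
The last term vanishes because $V$ is invariant under translations by~$\TT_j$.

Suppose now that the fields $V_i^j$ are even. Then the fields $[V_k^1,[V_i^j,b_0]]$ are odd. By~\eqref{bracket}, together with the $V_i^j$ they span~$\mathcal V_{j+1}$. We can extract a basis from them, and the claim follows by induction.

\smallskip
{\it Step 3: The differential of the time reversal.} Only countably many relations of the form~\eqref{par0} are used below. We fix a point of the probability space at which they all hold, all the denominators involved are non-zero, and $\{V_i^j(\xi_0)\}$ and $\{V_i^j(\xi_0')\}$ are bases of $\TT_j$ for every~$j$. By Lemma~\ref{l-zero}, almost every point has these properties.

Define a linear bijection $\Theta_j$ of $\TT_j$ by $\Theta_jV_i^j(\xi_0)=V_i^j(\xi_0')$. By~\eqref{expand} and~\eqref{par0}, if $Y\in\mathcal V_j$ has parity $\e$, then
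\begin{equation}\label{ThetaY}
\Theta_jY(\xi_0)=\e\,Y(\xi_0').
\end{equation}
Taking $Y=V_i^{j-1}$, we see that $\Theta_j$ extends $\Theta_{j-1}$. By~\eqref{HM}, we obtain a linear map $\Theta:\TT\to\TT$ with $\Theta\TT_j=\TT_j$.

The odd field $[V_k^j,[V_i^j,b_0]]$ belongs to $\mathcal V_J$ for some~$J$. Applying~\eqref{ThetaY} to it and using~\eqref{bracket} and bilinearity, we get
\begin{equation}\label{ThetaB}
\Theta B(\zeta,\zeta')+B(\Theta\zeta,\Theta\zeta')\in\TT_j\quad\mbox{for }\zeta,\zeta'\in\TT_j.
\end{equation}
Furthermore, if a polynomial $G$ has parity $\e$, then so does $V_i^jG$, and~\eqref{par0} gives
\begin{equation}\label{ThetaG}
\p_\zeta G(\xi_0)=\e\,\p_{\Theta\zeta}G(\xi_0')\quad\mbox{for }\zeta\in\TT.
\end{equation}
We use this for $G=v^1,v^2$ and for $G=f\circ b$, where $f\in\OO$ vanishes on~$\TT_1$; by linearity, countably many $f$ suffice. The first choice gives $v\circ\Theta=-v$. Together with~\eqref{ThetaB}, this shows that $\Psi=-\Theta$ satisfies the hypotheses of Theorem~\ref{t-rigid}. Hence $\Theta=-\mathrm{Id}$.

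\smallskip
{\it Step 4: The viscous term.} Let $\eta=\xi_0+\xi_0'\in\HH$. Combining~\eqref{ThetaG} for $\zeta=e_m$ with~\eqref{DF}, we see that every $f\in\OO$ vanishing on $\TT_1$ satisfies
\begin{equation}\label{final}
2\nu|m|^2f(m)=f\bigl(B(e_m,\eta)\bigr)\quad\mbox{for all }m\in\Z^2_*.
\end{equation}
By Proposition~\ref{p-large}(i), we can choose such an $f$ with a non-zero rational function $P/D$ and with $\sum_l\eta_lf(l)\,l=0$. This condition removes the contribution of the last term in~\eqref{fB}. Setting $f(0)=0$, we deduce from~\eqref{final} that
$$
2\nu|m|^2|f(m)|\le|m|\sum_{l}|l|\,|\eta_l|\,\bigl(|f(l+m)|+|f(m)|\bigr).
$$
Suppose that $|f(m)|\le C(1+|m|)^{-r}$ for some $r\ge0$. Since $\eta$ is smooth and $(1+|l+m|)^{-r}\le(1+|l|)^r(1+|m|)^{-r}$, the same bound holds with $r+1$ in place of $r$ and a new constant. Hence $f(m)$ decays faster than any power of~$|m|$. This is impossible, because a non-zero rational function behaves like a power along any lattice ray on which the leading part of its numerator does not vanish. The contradiction proves Theorem~\ref{t-irrev}. \qed

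\subsection{Strict positivity of the entropy production}
We now prove Theorem~\ref{t-ep}. Write $\varUpsilon_t=(\omega_t,y_t)$, and let $\E_\varUpsilon$ denote the expectation for the solution issued from~$\varUpsilon$.

\smallskip
{\it Step 1: An odd observable with positive mean.} Let $\mathfrak S$ be the set of laws of $(y_t)_{0\le t\le1}$ for all stationary solutions, and let $\hat{\mathfrak S}$ be its image under the reversal $t\mapsto1-t$. The stationary measures form a convex set, which is compact by~\eqref{apriori} and the Feller property. Hence $\mathfrak S$ and $\hat{\mathfrak S}$ are convex and weakly compact. They are disjoint. Otherwise $\mathfrak S$ would contain a law and its reversal, and the mean of the two would contradict Theorem~\ref{t-irrev}.

Lipschitz functions of finitely many values of a path separate probability measures. By the Hahn--Banach theorem, one of them, $\varphi(y_{s_1},\dots,y_{s_r})$ with $s_i\in[0,1]$, strictly separates $\mathfrak S$ from~$\hat{\mathfrak S}$. Rescaling $\varphi$, we may assume that the function
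$$
\psi(y)=\varphi(y_{s_1},\dots,y_{s_r})-\varphi(y_{1-s_1},\dots,y_{1-s_r})
$$
has mean at least $4\gamma$ for every law in $\mathfrak S$, where $\gamma\in(0,1/4]$, and that $|\varphi|\le1/2$. Put
$$
\bar S_\tau=\tau^{-1}\int_0^\tau\psi(y_{t+\cdot})\,\dd t.
$$
For any $R>0$, we have
\begin{equation}\label{BK}
\liminf_{\tau\to\infty}\ \inf_{\|\omega_0\|\le R}\E_{\varUpsilon_0}\bar S_\tau\ge4\gamma.
\end{equation}
This is the Bogolyubov--Krylov argument. The left-hand expectation is the integral of the bounded continuous function $\varUpsilon\mapsto\E_\varUpsilon\psi$ against the time average of the laws of~$\varUpsilon_t$. By~\eqref{apriori}, these averages are tight, uniformly in $\|\omega_0\|\le R$, and their limit points as $\tau\to\infty$ are stationary.

\smallskip
{\it Step 2: Discrete observations.} Let $h\le1$ and $p=\lceil1/h\rceil$. In the definition of $\psi$, replace $s_i$ by a nearest point $s_i^h$ of $\{0,h,\dots,ph\}$, and replace $1-s_i$ by $ph-s_i^h$. We get a function $\psi_h(y_0,y_h,\dots,y_{ph})$ that changes sign when the order of its arguments is reversed. For $n\ge p$, the average
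$$
S_n=\frac1{n-p+1}\sum_{k=0}^{n-p}\psi_h\bigl(y_{kh},\dots,y_{(k+p)h}\bigr)
$$
is therefore odd under the reversal of $(y_0,\dots,y_{nh})$, and $|S_n|\le1$. Let $\tau=(n-p+1)h$. Since $\varphi$ is Lipschitz and $|\dot y|\le C\|\omega\|_1$,
$$
|S_n-\bar S_\tau|\le Ch\,\tau^{-1}\int_0^{\tau+4}\|\omega_t\|_1\,\dd t,
$$
where $C$ does not depend on~$h$. In view of~\eqref{apriori} and~\eqref{BK}, there is $h_0>0$ such that, for any $h\le h_0$ and $R>0$,
\begin{equation}\label{mean}
\E_{\varUpsilon_0}S_n\ge2\gamma\quad\mbox{if $\|\omega_0\|\le R$ and $n\ge n_0(R,h)$}.
\end{equation}

\smallskip
{\it Step 3: An exponential estimate.} Let $U(\varUpsilon)=\kappa\|\omega\|^2$. By~\eqref{apriori}, if $nh$ is large, then $\E_\varUpsilon e^{U(\varUpsilon_{nh})}\le C_0e^{U(\varUpsilon)/2}$, with $C_0$ independent of~$n$. Choose $\theta\in(0,1/2]$ with $C_0^\theta\le e^{\gamma^2/4}$. The Cauchy--Schwarz and Jensen inequalities give
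$$
\E_\varUpsilon\exp\bigl(-\tfrac\gamma2S_n+\theta U(\varUpsilon_{nh})\bigr)\le\bigl(\E_\varUpsilon e^{-\gamma S_n}\bigr)^{1/2}\,e^{\gamma^2/4+\theta U(\varUpsilon)/2}.
$$
The first factor on the right is always at most $e^{\gamma/2}$. When~\eqref{mean} applies, it is at most $e^{-\gamma^2/2}$, because $e^{-\gamma S_n}\le1-\gamma S_n+\gamma^2$. Choose $R$ so large that $\theta\kappa R^2\ge\gamma+\gamma^2$, and then fix a large $n=n_*\ge n_0(R,h)$. Treating the cases $\|\omega\|\le R$ and $\|\omega\|>R$ separately, we obtain for all~$\varUpsilon$
$$
\E_\varUpsilon\exp\bigl(-\tfrac\gamma2S_{n_*}+\theta U(\varUpsilon_{n_*h})\bigr)\le e^{-\gamma^2/4}e^{\theta U(\varUpsilon)}.
$$
Let $\Sigma_N$ be the sum of the values of $S_{n_*}$ over $N$ consecutive blocks of $n_*$ steps. By the Markov property and Chebyshev's inequality, every stationary solution satisfies
$$
\IP\{\Sigma_N\le0\}\le e^{-\gamma^2N/4}\,\E\,e^{\theta U(\varUpsilon_0)}\le Ce^{-\gamma^2N/4}.
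$$

\smallskip
{\it Step 4: Conclusion.} Given $n$, let $N=\lfloor n/n_*\rfloor$ and $A_n=\{\Sigma_N>0\}$. This set depends only on the first $Nn_*+1$ coordinates. By stationarity, the projection of $\hat\lambda_n$ to these coordinates is $\hat\lambda_{Nn_*}$. Since $\Sigma_N$ is odd under their reversal, $\hat\lambda_n(A_n)=\IP\{\Sigma_N<0\}$. This proves~\eqref{separation} with $c=\gamma^2/(4n_*)$.

For $0<c'<c$, we have
$$
\lambda_n\{\sigma_n\le c'n\}\le\lambda_n(A_n^c)+e^{c'n}\hat\lambda_n(A_n)\le Ce^{-(c-c')n},
$$
and the Borel--Cantelli lemma gives the almost sure bound. The negative part of $\sigma_n$ has mean at most $1$, since $\langle e^{-\sigma_n},\lambda_n\rangle\le1$. The bound for the relative entropy now follows from Fatou's lemma. \qed

\section{Appendix}

\subsection{A priori estimates and stability}\label{ss-apriori}
The following facts about the first equation in~\eqref{NS} are standard; see \cite[Lemma~4.10]{HM06} and \cite[Sections~2.4 and~2.5]{KS12}. For any $\omega_0\in H$, there is a unique solution in $C(\R_+,H)\cap L^2_{\rm loc}(\R_+,H^1)$, and it is smooth in $x$ for $t>0$. There are $\kappa,C>0$ such that, for deterministic~$\omega_0$,
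\begin{equation}\label{apriori}
\E\int_0^t\|\omega_r\|_1^2\,\dd r\le C\bigl(\|\omega_0\|^2+t\bigr),\qquad \E\,e^{\kappa\|\omega_t\|^2}\le C\exp\bigl(\kappa e^{-\nu t}\|\omega_0\|^2\bigr).
\end{equation}
Any stationary solution is continuous in time with range in $\HH$ and satisfies, for all $s,p,T>0$,
\begin{equation}\label{moments}
\E\,\|\omega_0\|_s^p<\infty,\qquad \E\,e^{\kappa\|\omega_0\|^2}\le C,\qquad \E\exp\Bigl(\kappa\int_0^T\|\omega_t\|_1^2\,\dd t\Bigr)<\infty.
\end{equation}
Translations preserve the Sobolev norms, so these bounds also hold for~$\xi$.

Let $\xi$ and $\tilde\xi$ be two solutions of~\eqref{xi} driven by the same noise after time $s$, and let $\zeta=\tilde\xi-\xi$. Transport by the divergence-free field $K\tilde\xi-v(\tilde\xi)$ preserves the $L^2$ norm, and $\|K\zeta\|_{L^\infty}\le C\|\zeta\|^{1/2}\|\zeta\|_1^{1/2}$. Hence
$$
\frac12\frac{\dd}{\dd t}\|\zeta\|^2+\nu\|\zeta\|_1^2\le C\|K\zeta\|_{L^\infty}\|\xi\|_1\|\zeta\|\le\frac\nu2\|\zeta\|_1^2+C\|\xi\|_1^{4/3}\|\zeta\|^2,
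$$
and Gronwall's inequality gives
\begin{equation}\label{stab}
\|\zeta_t\|^2+\nu\int_s^t\|\zeta_r\|_1^2\,\dd r\le\|\zeta_s\|^2\exp\Bigl(C\int_s^t\|\xi_r\|_1^{4/3}\,\dd r\Bigr).
\end{equation}
Thus~\eqref{xi} has pathwise uniqueness, and its solution is a measurable function of the initial state and the noise. Since $|v(\zeta)|\le C\|\zeta\|_1$ and $\omega_t=\xi_t(\cdot-y_t)$, inequality~\eqref{stab} also shows that the law of the path $(\omega_t,y_t)$ depends continuously on the initial point in $H\times\T^2$.

Suppose in addition that both $\xi$ and $\tilde\xi$ have the stationary law. By~\eqref{moments}, the exponential in~\eqref{stab} has finite moments of all orders. Using $\|\zeta\|_1\le\|\zeta\|^{3/4}\|\zeta\|_4^{1/4}$, we obtain
\begin{equation}\label{holder}
\|\tilde\xi_t-\xi_t\|_1\le\mathcal K_t\,\|\tilde\xi_s-\xi_s\|^{3/4},\qquad t\ge s,
\end{equation}
where each moment of $\mathcal K_t$ is bounded by a constant depending only on its order and on an upper bound for $t-s$.

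\subsection{Zero sets of polynomials}
Mattingly and Pardoux~\cite{MP06} proved that finite-dimensional projections of the vorticity have densities. We need a related statement for arbitrary polynomials in the frame of the particle, and it has a short direct proof.

\begin{lemma}\label{l-zero}
If $\xi$ corresponds to a stationary solution and $G$ is a non-zero polynomial, then $\IP\{G(\xi_0)=0\}=0$.
\end{lemma}

\begin{proof}
Let $\mu$ be the law of $\xi_0$, and suppose that the set $A=\{G=0\}$ has positive measure. Let $\mathcal I$ be the set of polynomials that vanish $\mu$-almost everywhere on~$A$. Approximating the indicator of $A$ in $L^1(\mu)$ by continuous functions and using stationarity, we see that $\IP\{\xi_0\in A,\ \xi_\delta\notin A\}\to0$ as $\delta\to0$. Hence, for $P\in\mathcal I$, the variable $1_A(\xi_0)\bigl(P(\xi_\delta)-P(\xi_0)\bigr)$ vanishes with probability tending to~$1$. On the other hand, with $w=W_\delta-W_0$,
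$$
P(\xi_\delta)-P(\xi_0)=DP(\xi_0)w+\tfrac12D^2P(\xi_0)(w,w)+\delta\,(bP)(\xi_0)+O(\delta^{3/2}).
$$
The vector $\delta^{-1/2}w$ is independent of $\xi_0$ and has a fixed non-degenerate Gaussian law on~$\TT_1$. Dividing by $\delta^{1/2}$, we conclude that $\p_\zeta P\in\mathcal I$ for $\zeta\in\TT_1$. Applying this twice, we see that the first two terms on the right vanish almost surely on $\{\xi_0\in A\}$. Dividing by $\delta$, we then get $bP\in\mathcal I$.

Thus $\mathcal I$ is invariant under $b$ and under $\p_\zeta$ for $\zeta\in\TT_1$. Since $[\p_\zeta,[\p_{\zeta'},b]]=\p_{B(\zeta,\zeta')}$, it follows from~\eqref{HM} that $\mathcal I$ is invariant under $\p_\zeta$ for all $\zeta\in\TT$. As $\TT$ is dense in $\HH$, some iterated derivative of $G$ in these directions is a non-zero constant. This constant belongs to $\mathcal I$, which contradicts $\mu(A)>0$.
\end{proof}

\end{document}
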